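\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\cM{\mathcal M}\def\cE{\mathcal E}\def\cP{\mathcal P}\def\cR{\mathcal R}

\begin{document}
\title[Quantization at positive temperature]{Quantization of fluctuating currents\\ at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

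\begin{abstract}
We show that the current of a periodically driven Markov process can be quantized without a low temperature limit. The process is the Glauber dynamics of a periodic planar bipartite dimer model. At every temperature, and for every driving protocol that stays in a gas phase, the current per period in infinite volume is an integer, up to an error smaller than every power of the driving frequency. The integer is the odd Chern number of the loop of Kasteleyn matrices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{stochastic pump} is a Markov process whose rates satisfy detailed balance at each instant and are varied with some period $\tau$. For a particle on a finite graph, Chernyak, Klein and Sinitsyn \cite{CKS} proved that the average current of a generic protocol becomes an integral homology class when first $\tau$ and then the inverse temperature $\beta$ tend to infinity. They also described the limit by a Chern class. This is a classical counterpart of Thouless's quantized charge transport \cite{Thouless}.

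On a finite graph the second limit cannot be omitted. For fixed $\beta$ the adiabatic current is real analytic along lines in the vector space of protocols, so it vanishes identically if it is constant on an open set. The related results for ratchets \cite{SN} and for extended objects \cite{CCK} are low temperature statements as well. In \cite{CKS2} a form of quantization that persists at positive temperature was sought in the counting statistics. Here we show that in an infinite interacting system the current itself is quantized at any fixed temperature. We use the simplest local dynamics, and we let time and volume tend to infinity \emph{before} the adiabatic limit is taken.

\medskip

To state the results, let $G$ be a $\Z^2$-periodic planar bipartite graph. Its perfect matchings, or dimer configurations, are encoded by integer \emph{height functions} $h$ on the faces. Heights are measured from a periodic matching $M_0$ of interior slope (\S\ref{sec:prelim}). The space of parameters $\cM_G$ consists of pairs $(E,W)$ of periodic real functions: an energy $E_e$ for each edge and a barrier energy $W_x$ for each face. Let $dE_x$ be the change in the energy of the matching when $h(x)$ is raised by one. The move $h(x)\to h(x)\pm1$, when it produces a height function, occurs at rate
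\begin{equation}\label{rates}
\exp\bigl(-\beta W_x\mp\tfrac{\beta}{2}(dE_x+F)\bigr).
\end{equation}
The constant $F$ is a \emph{load} against which the pump works. Detailed balance corresponds to $F=0$.

A driving protocol is a smooth loop $\gamma\colon\R/\Z\to\cM_G$, traversed in time $\tau$. On the torus $G/L\Z^2$ with $F=0$, the process is a driven random walk on a finite graph of configurations, as in \cite{CKS}. Its \emph{average current} $Q_{\tau,L}(\gamma)$ is the mean height gained per period in the periodic steady state.

We call $(E,W)$ \emph{robust} if the equilibrium state with the slope of $M_0$ is a gas phase in the sense of Kenyon, Okounkov and Sheffield \cite{KOS}. This means that the Kasteleyn matrix $\hat K(\zeta)$, in a suitable gauge, is invertible for all $\zeta$ in the torus $\mathbb T^2$ (Definition \ref{def:robust}). The robust parameters form an open set $\check\cM_G\subset\cM_G$.

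\begin{bigthm}[Quantization Theorem]\label{A}
Fix $\beta>0$ and a smooth loop $\gamma$ in $\check\cM_G$. There is an integer $n(\gamma)$ with the following property. For every $\delta\in(0,1]$ and $\nu\ge1$ there is a constant $C$ such that, whenever $\tau\ge2$ and $|F|\le\tau^{-\delta}$:
\begin{enumerate}
\item the process on $G$, started from any bounded height function, satisfies almost surely, at every face $x$,
\[
\limsup_{i\to\infty}\Bigl|\frac{h_{i\tau}(x)}{i}-n(\gamma)\Bigr|\le C\tau^{-\nu};
\]
\item $|Q_{\tau,L}(\gamma)-n(\gamma)|\le C\tau^{-\nu}$ for all $L\ge\tau^C$.
\end{enumerate}
\end{bigthm}

The next two results identify the integer. They show that it is a homotopy invariant and that it does not depend on the barriers.

\begin{bigthm}[Realization Theorem]\label{B}
The mean height of the gas phase defines a continuous map $\check q\colon\check\cM_G\to\R/\Z$, and $n(\gamma)$ is the degree of $\check q\circ\gamma$.
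\end{bigthm}

\begin{bigthm}[Chern Class Description]\label{C}
With the orientation $dt\wedge d\zeta_1\wedge d\zeta_2$,
\[
n(\gamma)=-\frac1{24\pi^2}\int_{\R/\Z\times\mathbb T^2}\tr\bigl(\hat K^{-1}d\hat K\bigr)^3 .
\]
\end{bigthm}

\begin{ex}\label{ex:square}
On the square lattice, give the edge from $(i,j)$ to $(i+1,j)$ energy $(-1)^ip_1$, and the edge from $(i,j)$ to $(i,j+1)$ energy $(-1)^jp_2$. These parameters are robust off the codimension two set $p_1=p_2=0$. Up to sign, $n(\gamma)$ is the winding number of $(p_1,p_2)$ about the origin (\S\ref{sec:chern}). So an arbitrarily weak rotating modulation of uniform domino tilings pumps one layer per period.
\end{ex}

Theorem \ref{A} rests on a pathwise adiabatic theorem in infinite volume. Let $\mu_0$ be the gas phase at $\gamma(0)$, and let $a(0)$ be its mean height.

\begin{bigthm}[Adiabatic Theorem]\label{D}
In the setting of Theorem \ref{A}, start the process on $G$ from $\mu_0$. With probability at least $1-C\tau^{-\nu}$, the following holds for all integers $0\le i\le\tau^\nu$ and all faces with $|x|\le\tau^\nu$. The average of $h_{i\tau}$ over the square of side $\lfloor\tau^{\delta/10}\rfloor$ centered at $x$ is within $\frac14$ of $a(0)+i\,n(\gamma)$.
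\end{bigthm}

The constant loop is already of interest. Nucleation theory predicts that a crystal facet has zero mobility \cite{BCF,Spohn}. Theorem \ref{A} with $\tau=1/|F|$ gives this to all orders.

\begin{bigcor}
For fixed robust parameters, the speed of a flat surface under a load $F$ is $O(|F|^\nu)$ for every $\nu$, as $F\to0$.
\end{bigcor}

\begin{rem}
The equilibrium theory of gas phases is due to \cite{KOS}. The mixing estimates for dimer Glauber dynamics in \cite{LT,AT} concern models without gas regions. Gas phases have been studied dynamically for domino shuffling, which is exactly solvable \cite{CT}. Many-body pumps designed to simulate given cellular automata appear in \cite{SLK}. The quantum many-body adiabatic theorem \cite{BDF} assumes a spectral gap, and we assume nothing about relaxation. The integral in Theorem \ref{C} is the usual winding number of a chiral band structure; see \cite{TK}.
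\end{rem}

\begin{rem}
We do not claim that the error vanishes at finite $\tau$. The heuristic argument of \cite{Bennett} suggests that in general it does not. We also do not address the ground state bundle conjectures of \cite{CKS}.
\end{rem}

The main difficulty is that the gas phase coexists with its integer shifts. A droplet of a shifted phase, of diameter $R$, has probability about $e^{-cR}$. If it could survive for a time $e^{c'R}$, relaxation would be only polynomial. We prove that it can be removed at cost $e^{o(R)}$ (Theorem \ref{thm:droplet}). To do so we take the minimum of the configuration with an independent random plateau, and translate the plateau away one step at a time. This needs no information about surface tension, so it applies throughout the gas phase. Martinelli obtained a bound of this strength for the Ising model by a different method \cite{Martinelli}. We also use cluster swapping \cite{Sheffield}, canonical paths \cite{JS} and weak Poincar\'e inequalities \cite{RW}.

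\section{Preliminaries}\label{sec:prelim}

\subsection*{Graphs and heights}
The graph $G$ is connected, locally finite and drawn in $\R^2$ with straight edges. It is invariant under $\Z^2$, as is its coloring, and its faces are simple polygons. We identify faces with periodically chosen interior points. Write $B_\ell$ for the disc of radius $\ell$ about the origin, and $\theta^v$ for translation by $(v,0)$.

Orient each edge $e$ from white to black, and let $l_e,r_e$ be the faces on its left and right. Fix a periodic perfect matching $M_0$. A \emph{height function} is an integer function $h$ on faces such that
\[
1_e:=1_{M_0}(e)+h(l_e)-h(r_e)\in\{0,1\}\quad\text{for all }e.
\]
The edges with $1_e=1$ form a perfect matching $M(h)$. Every perfect matching arises in this way and determines $h$ up to a constant. Height functions are uniformly Lipschitz, and are closed under minimum $\wedge$ and maximum $\vee$.

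We assume that $M_0$ has \emph{interior slope}: there is a periodic real function $\omega$ on faces with $0<1_{M_0}(e)+\omega(l_e)-\omega(r_e)<1$ for all $e$. For the columnar matching of the square lattice, one can make all these numbers $\frac14$.

Positive constants $c,C$ may change from line to line. They depend only on $G,M_0,\beta,\gamma$, and on $\delta,\nu$ where these occur.

\begin{lem}\label{lem:moves}
Height functions $h,h'$ that differ at finitely many faces are joined by $\sum_x|h(x)-h'(x)|$ moves, each changing one face by one.
\end{lem}

\begin{proof}
Passing through $h\wedge h'$, we may assume $h\ge h'$. Let $x$ maximize $h-\omega$ on $\{h>h'\}$. If $h(x)$ cannot be lowered, then $h(y)-h(x)$ has its largest permitted value for some neighbor $y$. Then $h(y)>h'(y)$ and $(h-\omega)(y)>(h-\omega)(x)$, a contradiction.
\end{proof}

\subsection*{Splicing}
There is $c_0>0$ such that $u_\pm=\lfloor\omega\pm c_0\phi\rfloor$ are height functions for every $1$-Lipschitz function $\phi$ on $\R^2$. Put
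\[
[h|h']_\phi=(h\wedge h')\vee(h\wedge u_+)\vee(h'\wedge u_-).
\]
This height function lies between $h\wedge h'$ and $h\vee h'$. At a face where $|h|,|h'|\le H$, with $H\ge1$, it equals $h$ if $\phi\ge CH$ and equals $h'$ if $\phi\le-CH$.

Suppose $|h|,|h'|\le H$ on $B_{3N}$, where $CH<N/2$. Using $\phi=2N-|x|$ inside $B_{3N}$, we obtain a height function equal to $h$ on $B_{2N-CH}$ and to $h'$ off $B_{2N+CH}$. We call this \emph{splicing $h$ into $h'$}.

\section{Driving protocols}

We have $dE_x=\sum_{l_e=x}E_e-\sum_{r_e=x}E_e$. Give each face two Poisson clocks, whose intensities at time $s$ are \eqref{rates} evaluated at $\gamma(s/\tau)$. When a clock rings, the corresponding move is made if it is allowed. Processes with different initial states always use the same clocks.

This evolution commutes with adding constants, and it preserves order. Indeed, suppose that $h\le h'$, that $h(x)=h'(x)$, and that $h+1_x$ is a height function. Then so is $h'+1_x=h'\vee(h+1_x)$. Downward moves are symmetric.

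Influence travels along chains of neighboring faces whose clocks ring in order. So the height at $x$ after time $T$ is determined by the clocks and initial heights within a random distance $\cR(x)$, which depends only on the clocks. The expected number of chains of length $j$ is at most $(CT)^j/j!$. Hence
\begin{equation}\label{speed}
\P(\cR(x)>\ell)\le Ce^{CT-\ell}.
\end{equation}
This also constructs the process on $G$.

On a large torus we use $L\Z^2$-periodic height functions and clocks, and the same facts hold. Modulo constants this is a finite chain, irreducible by the proof of Lemma \ref{lem:moves}. Its average current is
\[
Q_{\tau,L}(\gamma)=\lim_{i\to\infty}\E h_{i\tau}(x)/i .
\]

\section{Robust parameters}

\subsection*{The Kasteleyn matrix}
For an edge $e=(w,b)$ let $K(w,b)=\pm e^{-\beta E_e}$, with periodic Kasteleyn signs \cite[\S3.1]{KOS}. Let $[p]\in\Z^2$ be the integer part of a vertex $p$. Define a matrix indexed by orbits of vertices,
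\[
\hat K(\zeta)_{w,b}=\sum_{b'\in b+\Z^2}K(w,b')\,e^{i\zeta\cdot([b']-[w])}.
\]

\begin{defn}\label{def:robust}
The parameters $(E,W)$ are \emph{robust} if, for some $B\in\R^2$, the function $\zeta\mapsto\det\hat K(\zeta+iB)$ has no zeros on $\mathbb T^2=\R^2/2\pi\Z^2$, and has the same two winding numbers as the monomial that $M_0$ contributes to it.
\end{defn}

The set of such $B$ is a component of the complement of the amoeba, and is open and convex \cite[\S3.2]{KOS}. Along a robust loop we can therefore choose $B$ smoothly and periodically, by a partition of unity. Adding $B\cdot([b]-[w])/\beta$ to $E_e$ does not change $dE$, and so does not change the dynamics. \emph{We assume from now on that $B=0$.} This is the gauge used in Theorem \ref{C}.

\begin{rem}
On the honeycomb lattice, weights modulo gauge correspond to Harnack curves with ordered boundary points and one point on each compact oval \cite[Theorem 3]{KO}. Robustness fails when a given oval shrinks to a point. This is one condition on the curve and removes one dimension from the choice of points. The discriminant thus has codimension two, as in \cite{CKS}. We do not use this.
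\end{rem}

Fourier inversion gives an exponentially decaying inverse $K^{-1}$. For edges $e=(w,b)$ and $e'=(w',b')$ put $\kappa(e,e')=K(w,b)K^{-1}(b,w')$. We use the following result of \cite[\S\S3--4]{KOS}. The formula
\begin{equation}\label{det}
\mu(S\subset M)=\det\bigl(\kappa(e,e')\bigr)_{e,e'\in S}
\end{equation}
defines a translation invariant Gibbs measure on matchings, under which the mean height change over each period is zero. The Gibbs property says that, given the matching off a finite set, its completions have probabilities proportional to $\prod e^{-\beta E_e}$. By Cauchy's theorem $\mu$ does not depend on $B$. It is mixing by \eqref{det}, so $\mu\otimes\mu$ is ergodic.

\begin{lem}\label{lem:decouple}
There is a constant $C_1$ with the following property. Let $\rho\ge1$, and let $f_1,\dots,f_m$ be $[0,1]$-valued functions of one or two independent samples of $\mu$. Suppose $f_i$ depends on the edges within distance $\rho$ of $x_i$, where the $x_i$ are $C_1\rho$-separated. Then
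\[
\E\prod f_i\le\prod(\E f_i+e^{-\rho}).
\]
In particular, suppose each face is declared bad with probability at most $p$, according to the edges within distance $\rho$ of it. Then the bad faces of $B_\ell$ can be covered by $m$ discs of radius $C_1\rho$, except with probability $(C\ell^2(p+e^{-\rho}))^m$.
\end{lem}

\begin{proof}
Two samples form one determinantal process with a block diagonal kernel. By the Gibbs property we may replace $f_i$ by its conditional expectation given the at most $C\rho$ edges leaving a disc about $x_i$. Expand this as a multilinear polynomial in the $1_e$. The absolute values of its coefficients sum to at most $e^{C\rho}$.

For monomials with supports $S_i$, expand \eqref{det} over permutations $\sigma$ of $\bigcup S_i$. Group the terms according to $J=\{i:\sigma S_i\ne S_i\}$. Each $i\notin J$ gives a factor that sums back to $\E f_i$. Bound the remaining sum by products of row sums of $|\kappa|$. For $i\in J$, some row of $S_i$ uses an entry outside $S_i$. So $i$ gives a factor at most $e^{C\rho-cC_1\rho}$, which is at most $e^{-\rho}$ for large $C_1$. Now sum over $J$.

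If the covering fails, there are $m$ bad faces that are $C_1\rho$-separated. A union bound gives the last assertion.
\end{proof}

\subsection*{The mean height}
For an integer $\rho$, let $\bar h_\rho(x)$ be the average of $h$, viewed as a function on the plane, over the square of side $\rho$ centered at $x$.

\begin{lem}\label{lem:lift}
There is a class $\check q\in\R/\Z$ such that, for each real $a$ in this class, $\mu$ lifts to a translation invariant Gibbs measure on height functions with
\[
\E\bar h_\rho=a,\qquad\Var\bar h_\rho\le C\rho^{-2},\qquad|\Cov(h(x),h(y))|\le Ce^{-c|x-y|}.
\]
Under this measure $h$ is determined by $M(h)$.
\end{lem}

\begin{proof}
The function $\Cov(1_e,1_{e'})$ decays exponentially. In each variable it sums to zero around every vertex, so it is a closed $1$-form on the dual graph. A closed $1$-form on the plane that decays exponentially away from a point has a unique primitive that does so. Integrating in both variables gives an exponentially decaying kernel $\Sigma(x,y)$. For finitely supported $\chi$ of sum zero, $\Var\langle h,\chi\rangle=\langle\chi,\Sigma\chi\rangle$.

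Thus $\bar h_\rho(x)-\bar h_{\rho'}(y)$ has mean zero and variance at most $C(\rho^{-2}+\rho'^{-2})$. So $\bar h_{2^j}(x)$ converges almost surely, to a limit independent of $x$. Modulo one, the limit is an invariant function of the matching, hence a constant $\check q$. Normalize $h$ so that the limit is $a$. Then $h(x)-a$ is the $L^2$ limit of $h(x)-\bar h_\rho(x)$, so $h$ has covariance $\Sigma$. Changing finitely many heights preserves the normalization, which gives the Gibbs property.
\end{proof}

We denote the lift by $\mu$ too. In estimates we keep $a$ bounded by subtracting an integer. The \emph{profile} of $h$ at scale $\rho$ is
\[
\pi_h(x)=\lfloor\bar h_\rho(x)-a+\tfrac12\rfloor .
\]
It records which shift of the gas phase is seen near $x$, and it is increasing in $h$. The difference $h(x)-\pi_h(x)$ is bounded by $C\rho$ and depends only on the matching within distance $C\rho$ of $x$.

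\subsection*{Contours}
A \emph{contour} of a pair $(h,h')$ is a finite component $\lambda$ of $M(h)\triangle M(h')$. Contours are vertex-disjoint simple cycles. Let $1_\lambda$ be the indicator of the faces inside $\lambda$, and let $\epsilon_\lambda=\pm1$ be the jump of $h-h'$ on entering $\lambda$. To \emph{flip} $\lambda$ is to pass to $(h-\epsilon_\lambda1_\lambda,\,h'+\epsilon_\lambda1_\lambda)$. This exchanges the two matchings along $\lambda$.

\begin{lem}\label{lem:contours}
Under $\mu\otimes\mu$, every component of $M(h)\triangle M(h')$ is finite, each face lies inside finitely many contours, and
\[
h-h'=\sum_\lambda\epsilon_\lambda1_\lambda .
\]
Given $h+h'$, the signs are independent and fair. A given face lies inside a contour of diameter greater than $\ell$ with probability at most $Ce^{-c\ell}$.
\end{lem}

\begin{proof}
Flips preserve the product of the weights. So the signs are independent and fair given $h+h'$ and the matchings along any infinite components. The expected number of contours separating $x$ from $y$ is therefore at most $2\Var(h(x)-h(y))\le C$. By Fatou's lemma, finitely many surround $x$. The stationary field $g=h-h'-\sum\epsilon_\lambda1_\lambda$ jumps exactly across the infinite components.

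Suppose these exist. By ergodicity, some level set $A=\{g\ge k\}$ has density $p\in(0,1)$. The pair $(h-1_A,h'+1_A)$ is obtained by exchanging the matchings along $\partial A$. Put $\eta=\frac12\min(p,1-p)$. Fix a large $\rho$, and take a grid of spacing $C\rho$ in $B_N$. For large $N$, with probability at least $\frac12$, both of the following hold:
\begin{itemize}
\item at half of the grid points or more, the average of $h-1_A$ at scale $\rho$ is at distance at least $\eta$ from $a+\Z$;
\item $|h|,|h'|\le CN^{3/4}$ on $B_{3N}$.
\end{itemize}
The first follows from the ergodic theorem. The second follows from Chebyshev's inequality on an $N^{3/4}$-net.

Splice $h-1_A$ into $h$, and $h'+1_A$ into $h'$. The sum of the two matchings changes only in an annulus with $CN^{7/4}$ edges. The input can be recovered from the output if we know the input and $\partial A$ on this annulus, since we can follow the strands of $\partial A$ inward. By the Gibbs property, the first condition holds for $h$ itself with probability at least $\exp(-CN^{7/4})$. But at each grid point it has probability at most $C/(\eta\rho)^2$, so Lemma \ref{lem:decouple} gives the upper bound $\exp(-cN^2/\rho^2)$. This is a contradiction.

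Hence $g$ is constant. It is unchanged by flips, so it is a function of $h+h'$ by the zero-one law. It is odd under exchange of $h$ and $h'$, so it vanishes. The expected number of contours surrounding both $x$ and $y$ is now $2\Cov(h(x),h(y))$. Summing over distant $y$ gives the last assertion.
\end{proof}

\begin{cor}\label{cor:static}
\begin{enumerate}
\item[(a)] Flipping a finite set of contours, chosen as a function of $h+h'$, preserves $\mu\otimes\mu$.
\item[(b)] Increasing events are positively correlated under $\mu$.
\item[(c)] If $f,f'$ depend on the heights in $S,S'$ respectively, then
\[
|\Cov(f,f')|\le C\|f\|_\infty\|f'\|_\infty|S|\,e^{-c\operatorname{dist}(S,S')}.
\]
\item[(d)] Let $h^e$ result from flipping the contour through $e$, if there is one. Then $\Var f\le\frac12\sum_e\E(f(h)-f(h^e))^2$.
\item[(e)] $\mu(|h(x)|>\ell)\le Ce^{-c\ell}$ and $\mu(|\bar h_\rho(x)-a|\ge\frac18)\le Ce^{-c\sqrt\rho}$.
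\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is immediate. For (b)--(d), write
\[
2\Cov(f,f')=\E\,(f(h)-f(h'))(f'(h)-f'(h'))
\]
and condition on $h+h'$. Both factors are odd functions of the signs. Harris's inequality gives (b). The factors are independent unless one contour surrounds faces of both $S$ and $S'$, which gives (c). The Efron--Stein inequality gives (d).

A face lies inside at most $CD$ contours of diameter at most $D$. This gives the first bound in (e). Suppose all contours whose interiors meet the square have diameter at most $D$. Then the averages of their indicators are at most $CD^2/\rho^2$, and sum to at most $CD$. Hoeffding's inequality gives
\[
\P(|\bar h_\rho-\bar h'_\rho|\ge\tfrac1{16})\le C\rho^2e^{-cD}+2e^{-c\rho^2/D^3}.
\]
Take $D=\sqrt\rho$ and apply Chebyshev's inequality to $\bar h'_\rho$.
\end{proof}

\section{The map $\check q$}\label{sec:q}

By Lemma \ref{lem:lift}, $e^{2\pi i\check q}$ is the limit of $\E e^{2\pi i\bar h_\rho}$, locally uniformly on $\check\cM_G$. Each of these expectations is continuous in the parameters, by \eqref{det}. So $\check q\colon\check\cM_G\to\R/\Z$ is continuous.

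Choose a continuous real lift $a(t)$ of $\check q(\gamma(t))$, and let $\mu_t$ be the corresponding measure on height functions. We \emph{define}
\[
n(\gamma)=a(1)-a(0).
\]
Thus $\mu_{t+1}$ is $\mu_t$ shifted by $n(\gamma)$. Proving Theorem \ref{A} for this integer also proves Theorem \ref{B}.

\begin{lem}\label{lem:compare}
If $f$ depends on finitely many edges, then
\begin{equation}\label{response}
\frac d{dt}\E_tf=-\beta\sum_e\dot E_e\Cov_t(f,1_e).
\end{equation}
If $\ell$ is large, $|s-t|\le\ell^{-2}$, and the event $A$ depends on the heights in $B_\ell$, then $\mu_s(A)\le C\mu_t(A)+Ce^{-c\sqrt\ell}$.
\end{lem}

\begin{proof}
It suffices to prove \eqref{response} for $f=\prod_{e\in S}1_e$. Differentiate \eqref{det} using $\frac d{dt}K^{-1}=-K^{-1}\dot KK^{-1}$. The coefficient of $-\beta\dot E_e$ is
\[
1_{e\in S}\det\kappa_S-\kappa(e,S)\operatorname{adj}(\kappa_S)\,\kappa(S,e).
\]
By the formula for a bordered determinant, this equals $\Cov(f,1_e)$.

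If $A$ depends only on the matching in $B_{C\ell}$, then \eqref{response} and Corollary \ref{cor:static}(c) give $|\frac d{dt}\mu_t(A)|\le C\ell^2\mu_t(A)+Ce^{-c\ell}$, and Gronwall's inequality applies. In general, replace $A$ by $\{h-\pi_h(x_0)\in A\}$. Here $x_0$ is a fixed face and the profile is formed with $a(t)$ at scale $\lfloor\ell\rfloor$. This event depends only on the matching. Since $|a(s)-a(t)|<\frac14$, it differs from $A$ by probability at most $Ce^{-c\sqrt\ell}$ under both measures.
\end{proof}

\section{The removal of droplets}

In this section the parameters are fixed at a point of the loop. Let $\cE_\ell(f)$ be the sum, over faces $x\in B_\ell$, of $\E(f(h+1_x)-f(h))^2$, the integrand being zero when the move is not allowed.

\begin{thm}\label{thm:droplet}
Let $R$ be large. Suppose that $X$ and $Y$ each have law $\mu$ and agree off $B_R$. Then, for every bounded measurable $f$,
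\[
\E(f(X)-f(Y))^2\le\exp(R^{0.999})\,\cE_{R^2}(f)+e^{-R/2}\|f\|_\infty^2 .
\]
\end{thm}

Assume $\|f\|_\infty\le1$, and write $\cE=\cE_{R^2}(f)$. Put
\[
\rho=\lfloor R^{0.02}\rfloor,\qquad m=\lceil R^{0.995}\rceil,\qquad N=C_2R,
\]
where the constant $C_2$ is chosen below. Profiles are taken at scale $\rho$. A set is \emph{thin} if it is covered by $Cm$ discs of radius $C\rho^2$. A random height function is \emph{tame} if its law is at most $e^{Cm}\mu$. The constants in these two definitions will increase only a bounded number of times.

\subsection*{Changes on thin sets}
Suppose that $Z$ has law at most $D\mu$, and that $Z'-Z$ is bounded by $H$ and supported on a fixed set $V\subset B_{R^2}$. Lemma \ref{lem:moves}, the Cauchy--Schwarz inequality and the Gibbs property give
\begin{equation}\label{crude}
\E(f(Z)-f(Z'))^2\le De^{CH|V|}\cE .
\end{equation}
The exponent can be improved when the heights lie in a band.

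\begin{lem}\label{lem:band}
Let $Z,Z'$ have laws at most $D\mu$. Fix a set of faces $U\subset B_{R^2}$ and integers $k$ and $H\ge1$. Let $A$ be the event that $Z,Z'$ differ only at faces of $U$ where both lie in $[k-H,k+H]$. Then
\[
\E[(f(Z)-f(Z'))^2;A]\le DR^C\exp(CH^{3/2}|U|^{3/4})\,\cE .
\]
\end{lem}

\begin{proof}
The condition defining $A$ is an equivalence relation with finite classes. Let $h$ have law $\mu$, and let $h'$ be a conditionally independent copy given the class of $h$. Subtracting from $f$ its conditional mean, we bound the left side by $2D\,\E(f(h)-f(h'))^2$.

For a uniformly random unit vector $\xi$, the expected number of pairs $x,y\in U$ with $|\xi\cdot(x-y)|\le CH$ is at most
\[
\sum_{x,y\in U}\frac{CH}{1+|x-y|}\le CH|U|^{3/2}.
\]
So we can fix $\xi$ such that every strip $U_s=\{x\in U:|\xi\cdot x-s|\le CH\}$ has at most $b=CH^{1/2}|U|^{3/4}$ faces.

Put $\eta_s=k+[h-k\,|\,h'-k]_{\xi\cdot x-s}$, and define $\eta'_s$ by exchanging $h$ and $h'$. Both lie in the class of $h$. Off $U_s$, the pair $(\eta_s,\eta_s')$ equals $(h,h')$ on one side of the strip and $(h',h)$ on the other. The map $(h,h')\mapsto(\eta_s,\eta'_s)$ is therefore at most $e^{CHb}$-to-one, and changes the product weight by a factor at most $e^{CHb}$. So $\eta_s$ has law at most $e^{CHb}\mu$.

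As $s$ runs through the integers, $\eta_s$ passes from $h$ to $h'$. It changes at no more than $CH|U|$ fixed values of $s$, and $\eta_{s+1}-\eta_s$ is supported on $U_s$. Apply \eqref{crude} to each step.
\end{proof}

\subsection*{Changes that preserve the profile}
Call a contour \emph{small} if its diameter is at most $\rho^2$, and \emph{large} otherwise. For a pair $(Z,u)$ write
\[
Z-u=s+g,\qquad s=\sum_{\lambda\text{ small}}\epsilon_\lambda1_\lambda .
\]
Then $|s|\le C\rho^2$. Call the pair \emph{regular} if at most $Cm$ large contours meet $B_{3N}$, and if, for all $x\in B_{3N}$ off a thin set,
\[
g(x)=\pi_Z(x)-\pi_u(x),\qquad\pi_{\theta^1u}(x)=\pi_u(x),
\]
and no large contour comes within distance $2\rho$ of $x$. Regularity is unaffected by adding a constant to $u$.

\begin{lem}\label{lem:regular}
A pair whose law is at most $\exp(2R\log^3R)\,\mu\otimes\mu$ is regular except with probability $e^{-R}$.
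\end{lem}

\begin{proof}
Let $s'$ be the part of $s$ that comes from contours of diameter at most $\rho$. Declare $x$ bad in any of these cases:
\begin{itemize}
\item an edge of $x$ lies on a contour of diameter greater than $\rho$;
\item $Z-u-s'\ne\pi_Z-\pi_u$ at $x$;
\item $\pi_{\theta^1u}(x)\ne\pi_u(x)$.
\end{itemize}
This depends only on the matchings within distance $C\rho$. Under $\mu\otimes\mu$ it has probability at most $Ce^{-c\sqrt\rho}$. By Lemma \ref{lem:decouple}, the bad faces of $B_{R^2}$ are covered by $m$ discs of radius $C\rho$, except with probability $\exp(-cR^{1.005})$. This absorbs the density.

The discs contain at most $Cm\rho^2$ edges, and each large contour meeting $B_{3N}$ uses at least $c\rho^2$ of them. Also $s=s'$ at distance more than $C\rho^2$ from the bad faces. So the pair is regular.
\end{proof}

\begin{lem}\label{lem:profile}
Let $Z,Z'$ be tame and let $k\in\Z$. Let $A$ be the event that
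\begin{itemize}
\item $Z=Z'$ off $B_N$;
\item wherever $Z\ne Z'$, both are within $C\rho^2$ of $k$;
\item $\pi_Z=\pi_{Z'}$ off a thin set.
\end{itemize}
Then $\E[(f(Z)-f(Z'))^2;A]\le R^{Cm}\cE+Ce^{-R}$.
\end{lem}

\begin{proof}
Let $\psi$ be an independent sample of $\mu$. Go through the edges of $B_{2N}$ in a fixed order. At each edge, flip the contour of $(Z,\psi)$ through it, if that contour is small and has not yet been flipped. Let $\tilde Z$ be the final first coordinate. All intermediate configurations are tame, by Corollary \ref{cor:static}(a). Each step changes heights by at most one, in a fixed disc of radius $C\rho^2$. So \eqref{crude} gives $\E(f(Z)-f(\tilde Z))^2\le e^{Cm}\cE$. Define $\tilde Z'$ in the same way, using the same $\psi$.

On $A$, the small contours that were not flipped are common to the two pairs. Therefore
\[
\tilde Z-\tilde Z'=g(Z,\psi)-g(Z',\psi).
\]
This vanishes at distance more than $C\rho^2$ from $\{Z\ne Z'\}$. Hence $\tilde Z$ and $\tilde Z'$ are within $C\rho^2$ of $k$ wherever they differ. If both pairs are regular, the difference also vanishes off a thin set.

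That set lies in one of $R^{Cm}$ fixed unions of discs $U$, each with $|U|\le Cm\rho^4$. Sum Lemma \ref{lem:band} over these, with $H=C\rho^2$. The exponent there is at most $C\rho^6m^{3/4}\le CR^{0.87}$.
\end{proof}

\subsection*{Cutting with a plateau}
Let $Z$ be tame. Let $r$ be an independent sample of $\mu(\,\cdot\mid\cP)$, where $\cP$ is an \emph{increasing} event, and put $u=r+k$ for an integer $k\ge0$. Let $\Lambda\subset B_N$ be a disc, which may be random.

Call a contour of $(Z,u)$ \emph{exposed} if it is large and $Z>u$ along at least one of its sides. The faces touching a contour on a given side form a connected set, on which $Z-u$ is constant. We say that the cut \emph{succeeds} if $(Z,u)$ is regular and no exposed contour meets or surrounds $\partial\Lambda$. Put
\[
Z\sqcap u=Z-(g\vee0)1_\Lambda
\]
if the cut succeeds, and $Z\sqcap u=Z$ otherwise.

\begin{lem}\label{lem:cut}
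The function $Z\sqcap u$ is a tame height function, with a constant independent of $\cP$. If the cut succeeds, then:
\begin{enumerate}
\item $Z\sqcap u=Z\wedge(u+s)$ in $\Lambda$;
\item it differs from $Z$ only inside exposed contours contained in $\Lambda$;
\item off a thin set, its profile is $\pi_Z\wedge\pi_u$ in $\Lambda$, and $\pi_Z$ outside $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
A small contour cannot surround a large one, so $g=Z-u$ along the sides of large contours. As we cross the large contours around a face from the outside inward, $g$ starts at $-k\le0$, and $g\vee0$ changes exactly at the exposed ones. Thus
\[
g\vee0=\sum_{\lambda\text{ exposed}}\epsilon_\lambda1_\lambda .
\]
A successful cut therefore flips the exposed contours in $\Lambda$. This gives a height function and proves (2). Part (1) restates the definition. Away from large contours, the flip subtracts a constant on the square that defines the profile. With regularity this gives (3).

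The flip raises $r$, so $r$ \emph{remains in} $\cP$. Number the large contours meeting $B_{3N}$ by a fixed rule. For each of the $2^{Cm}$ sets of indices, flipping that set preserves $\mu\otimes\mu$. If $Z$ has law at most $D\mu$, it follows that
\[
\P(Z\sqcap u\in A)\le2^{Cm}\frac{D}{\mu(\cP)}\,(\mu\otimes\mu)(A\times\cP)=2^{Cm}D\mu(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:droplet}]
\emph{Step 1: the plateau.} Let $\cP=\{\pi_h\ge1\text{ on }B_N\}$. With probability at least $\frac12$, a sample $h$ of $\mu$ has $\pi_h=0$ and $|h|\le\log^2R$ on $B_{3N}$. Splicing $h+1$ into $h$ then gives an element of $\cP$, and changes the matching only in a fixed annulus with $CR\log^2R$ edges. Hence $\mu(\cP)\ge\exp(-R\log^3R)$.

Let $\psi$ and $r$ have laws $\mu$ and $\mu(\,\cdot\mid\cP)$, independent of each other and of $(X,Y)$.

\emph{Step 2: the disc.} Declare a face bad if, given $X$, the probability that one of its edges lies on a contour of $(X,\psi)$ of diameter greater than $\rho$ exceeds $R^{-10}$. This depends on $M(X)$ within distance $C\rho$. By Markov's inequality it has probability at most $e^{-c\rho}$. By Lemma \ref{lem:decouple}, except with probability $e^{-R}$, the bad faces of $B_{R^2}$ are covered by $CR/\rho$ discs of radius $C\rho$.

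So if $C_2$ is large, the following hold except with probability $Ce^{-R}$:
\begin{enumerate}
\item[(i)] for some integer $j\in[N/2,N-10\rho]$, no face with $j-\rho\le|x|\le j+11\rho$ is bad;
\item[(ii)] given $X$, a contour of $(X,\psi)$ surrounds $B_{N/2}$ with probability at most $e^{-R}$;
\item[(iii)] $|X|,|Y|\le R^2$ on $B_N$.
\end{enumerate}
Take the least such $j$ and put $\Lambda=B_{j+6\rho}$. If there is none, put $\Lambda=B_N$.

Say that $u$ \emph{clears} $X$ if no connected subset of $\{|x|\ge j,\ X>u\}$ of diameter greater than $2\rho$ meets $B_{j+10\rho}$ or surrounds the origin. This event is increasing in $u$. Since contours are disjoint, a connected subset of $\{X\ne\psi\}$ lies inside a single contour. So if $\psi$ fails to clear $X$, a contour of diameter greater than $\rho$ meets the annulus in (i) or surrounds $B_{N/2}$. Under (i) and (ii), this has conditional probability at most $CR^{-8}$. By Corollary \ref{cor:static}(b), the same bound holds for each translate $\theta^vr$.

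Given any $(X,Y)$ satisfying (i)--(iii), the following therefore hold with probability $1-o(1)$:
\begin{enumerate}
\item[(iv)] $\psi$ and all $\theta^vr$ with $0\le v\le V:=\lfloor R^2\rfloor$ clear $X$, and are at least $-\rho^2$ on $B_N$;
\item[(v)] $\psi\le\rho^2$ and $\pi_\psi=\pi_{\theta^Vr}=0$ on $B_N$.
\end{enumerate}
Here we also used Corollary \ref{cor:static}(e). For $\theta^Vr$ we used part (c), whose error $R^Ce^{-cR^2}$ is much smaller than $\mu(\cP)$.

\emph{Step 3: the sweep.} For $0\le k\le2V$ and $0\le v\le V$ put
\[
Z_k=X\sqcap(\psi+k),\qquad Z_{k,v}=Z_{k+1}\sqcap(\theta^vr+k)\quad(k<2V).
\]
Each is made from $X$ by at most two cuts, so all are tame. By Lemma \ref{lem:regular}, all the pairs involved are regular except with probability $R^Ce^{-R}$. Assume this, together with (i)--(v).

Every configuration being cut is at most $X$, and $k\ge0$. By (iv), no exposed contour meets or surrounds the annulus $j+3\rho\le|x|\le j+9\rho$. Indeed, the faces along its side would contain a set of the kind excluded there. So every cut succeeds, and changes nothing off $B_{j+3\rho}$.

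Consider the sequence
\[
Z_{k+1},\ Z_{k,0},\ Z_{k,1},\ \dots,\ Z_{k,V},\ Z_k .
\]
In $\Lambda$, off thin sets, the profile of $Z_k$ is $\pi_X\wedge k$, and the profile of $Z_{k,v}$ is
\[
\pi_X\wedge(k+1)\wedge(\pi_{\theta^vr}+k).
\]
Outside $\Lambda$, off thin sets, all profiles equal $\pi_X$. So consecutive terms have the same profile off a thin set. This follows from $r\in\cP$ at the first step, from regularity at the middle steps, and from (v) at the last step.

In $\Lambda$, every term lies between $X\wedge(k-C\rho^2)$ and $X\wedge(k+C\rho^2)$. So wherever two terms differ, both are within $C\rho^2$ of $k$. Thus each consecutive pair lies in the event of Lemma \ref{lem:profile}. By (iii), $Z_{2V}=X$. Letting $k$ decrease, we join $X$ to $Z_0$ by $CR^4$ such steps.

\emph{Step 4: the reverse sweep.} Repeat the construction starting from $Z_0$, with the order on heights reversed and with fresh copies of the auxiliary variables. The plateau is now conditioned on $\pi\le-1$ on $B_N$. The cuts again succeed, because $Z_0=X$ off $B_{j+3\rho}$ and $\partial\Lambda$ is at distance $3\rho$ from that disc.

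We arrive at a tame $X^*$ that equals $X$ off $\Lambda$. In $\Lambda$ it satisfies $|X^*|\le C\rho^2$, and its profile there is $(\pi_X\wedge0)\vee0=0$ off a thin set.

Since $X=Y$ off $B_R$, the same disc and auxiliary variables serve for $Y$, and give $Y^*$. The pair $(X^*,Y^*)$ lies in the event of Lemma \ref{lem:profile} with $k=0$. We have now joined $X$ to $Y$ by $CR^4$ steps.

Conditions (iv), (v) and their reversed versions have probability at least $\frac12$ given any $(X,Y)$ satisfying (i)--(iii). Imposing them therefore costs a factor at most $2$. The Cauchy--Schwarz inequality gives
\[
\E(f(X)-f(Y))^2\le R^C\bigl(R^{Cm}\cE+e^{-R}\bigr),
\]
which proves the theorem.
\end{proof}

\section{The Adiabatic Theorem}

Call a function of $T$ \emph{negligible} if it is $O(T^{-\nu})$ for every $\nu$, uniformly along the loop. The \emph{frozen} process has constant parameters and $F=0$. Let $P_T$ be its semigroup. By the Gibbs property and \eqref{speed}, it is reversible for $\mu$.

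\begin{prop}\label{prop:relax}
If $\|f\|_\infty\le1$ and $f$ depends on the matching in $B_{T^2}$, then $\Var P_Tf$ is negligible, uniformly in $f$.
\end{prop}

\begin{proof}
Define $R$ by $\exp(R^{0.999})=\sqrt T$. Then $e^{-cR}$ is negligible. For $s\le T$, apply Corollary \ref{cor:static}(d) to $P_sf$. By Lemma \ref{lem:contours} and \eqref{speed}, an edge at distance $\ell>4T^2$ from the origin contributes at most $Ce^{-c\ell}$.

For each other edge $e$, let $Y=h^e$ if the contour through $e$ has diameter at most $R/2$, and let $Y=h$ otherwise. Then $Y$ has law $\mu$, and $\P(Y\ne h^e)\le Ce^{-cR}$. Apply Theorem \ref{thm:droplet} near $e$, and sum over $e$. Each face is counted at most $CR^4$ times, so
\[
\Var P_sf\le CR^4\sqrt T\,\cE_\infty(P_sf)+CT^4e^{-cR}.
\]
The usual Dirichlet form identity \cite[Ch.~IV]{Liggett} gives $\frac d{ds}\Var P_sf\le-c\,\cE_\infty(P_sf)$. Integrating,
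\[
\Var P_Tf\le\exp(-c\sqrt T/R^4)+CT^4e^{-cR}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:coalesce}
Run the frozen process from two independent samples of $\mu$, using the same clocks. The probability that the two heights at a given face differ at time $T$ is negligible.
\end{cor}

\begin{proof}
Let $f(h)=h(x)$. Write $f=(f-\pi_h(x))+\pi_h(x)$, at scale $\lfloor T\rfloor$. Proposition \ref{prop:relax} applies to the first term divided by $CT$, and the second term has negligible $L^1$ norm. So $\|P_Tf-\E f\|_1$ is negligible.

Suppose $X,Y$ each have law $\mu$, and almost surely either $X\le Y$ or $Y\le X$. Since order is preserved, their evolutions differ at $x$ with probability at most
\[
\E|P_Tf(X)-P_Tf(Y)|\le2\|P_Tf-\E f\|_1 .
\]
Given independent $h,h'$, flip the contours through the edges of $B_{2T^2}$ one at a time. This gives a chain of $CT^4$ such pairs, starting at $h$. Its last term equals $h'$ on $B_{T^2}$ unless a contour surrounds that disc. Taking $x$ near the origin, we conclude by Lemma \ref{lem:contours} and \eqref{speed}.
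\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We may assume $\tau$ is large. Choose $T$ between $\tau^{\delta/10}$ and $2\tau^{\delta/10}$ such that $\tau/T$ is an integer. Let $\varphi_j$, for $j\ge0$, be independent samples of $\mu_{jT/\tau}$. Let $h^j$ be the driven process started from $\varphi_j$ at time $jT$. All of these use the same clocks, and $h^0$ is the process of the theorem.

We claim that for each $j$ and $x$, except with negligible probability,
\begin{equation}\label{handover}
h^j_{(j+2)T}(x)=h^{j+1}_{(j+2)T}(x).
\end{equation}
Suppose first that the process is frozen at $\gamma(jT/\tau)$, and that $\varphi_{j+1}$ has law $\mu_{jT/\tau}$. Then $h^j_{(j+1)T}$ and $\varphi_{j+1}$ are independent equilibrium samples, and the claim is Corollary \ref{cor:coalesce}.

Up to negligible probability, \eqref{handover} depends only on the initial heights and clocks within distance $2T^2$ of $x$. There the true and frozen intensities have ratio $1+O(\eta)$, where $\eta=T/\tau+|F|\le CT^{-9}$. The density of the true clocks with respect to the frozen ones therefore has second moment at most $\exp(CT^5\eta^2)\le2$. Lemma \ref{lem:compare} restores the correct law of $\varphi_{j+1}$. So a local event of probability $p$ in the frozen setting has probability at most $C(p+e^{-cT})^{1/2}$ in the true one. This proves the claim.

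The same comparison applies to Corollary \ref{cor:static}(e). Except with negligible probability, the average of $h^j_{(j+1)T}$ over a given square of side $\lfloor\tau^{\delta/10}\rfloor$ is within $\frac18$ of $a(jT/\tau)$. It is then within $\frac14$ of $a((j+1)T/\tau)$.

Impose both conclusions for all $j\le\tau^{\nu+1}/T$ and $|x|\le\tau^{\nu+3}$. Also require $\cR(x)\le T^2$ in each of these time steps. The total probability of failure is negligible. By induction on $j$, using \eqref{handover},
\[
h^0_{(j+1)T}=h^j_{(j+1)T}\quad\text{on }B_{\tau^{\nu+3}-jT^2}.
\]
Since $a(i)=a(0)+i\,n(\gamma)$, the theorem follows.
\end{proof}

\section{The Quantization and Realization Theorems}

Theorem \ref{D} allows rare errors, and in infinite time these certainly occur and spread. It remains to bound their total effect.

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
We may assume $\tau$ is large. By monotonicity we may start from $h_0=0$. We prove the upper bounds; the lower bounds are symmetric.

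Put $n=n(\gamma)$, $J=\lceil\tau^{\nu+1}\rceil$ and $S=J\tau$. Divide time into blocks of length $S$. Let $\cR_i(x)$ be the radius of influence in block $i$. Let $Jn+\xi_i(x)$ be the height at $x$ that the clocks of this block produce from the zero function. Call $(i,x)$ \emph{faulty} if $\cR_i(x)>S^2$ or $\xi_i(x)>2\tau$.

Except with probability negligible in $\tau$, a sample of $\mu_0$ is at least $-\tau$ within distance $S^2$ of $x$. Monotonicity, \eqref{speed} and Theorem \ref{D} with a larger exponent show that faults have negligible probability. The same holds on the torus when $L>4S^2$, since being faulty depends only on the clocks within distance $S^2+C$.

Moreover $\xi_i(x)$ is at most $J|n|$ plus a Poisson variable of mean $CS$. So $\E e^{4\xi_i(x)/S}\le C$. By H\"older's inequality,
\[
\varepsilon=\sup_x\E\bigl[(1+\cR_i(x))^2e^{\xi_i(x)/S};\ (i,x)\text{ faulty}\bigr]
\]
is negligible.

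Let $z_i=h_{iS}-i(Jn+2\tau)$. By monotonicity,
\[
z_i(x)\le\xi_i(x)-2\tau+\max_{|y-x|\le\cR_i(x)}z_{i-1}(y).
\]
Trace this inequality backward from $(i,x)$ until it reaches time zero or a fault. If the fault is in block $i-l+1$, it lies within distance $(l-1)S^2$ of $x$. Each block is independent of the earlier heights. So $u_i=\sup_x\E e^{z_i(x)/S}$ satisfies
\[
u_i\le1+CS^4\varepsilon\sum_{l=1}^il^2u_{i-l}.
\]
Since $\sum_ll^2e^{-l/S}\le CS^3$ and $S^7\varepsilon\to0$, induction gives $u_i\le2e^{i/S}$.

Jensen's inequality now gives $\E z_i(x)\le i+S\log2$. The Borel--Cantelli lemma gives $z_i(x)\le2i$ for all large $i$, almost surely. The change within block $i$ is bounded by a Poisson variable and is $o(i)$. Hence the height gained per period is at most $n+(2\tau+2)/J\le n+4\tau^{-\nu}$, both almost surely and in mean. This proves Theorem \ref{A} for the integer defined in \S\ref{sec:q}, and so proves Theorem \ref{B}.
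\end{proof}

\section{The Chern class description}\label{sec:chern}

\begin{proof}[Proof of Theorem \ref{C}]
We first extend \eqref{response} to $f=h(x)$. For $t$ near $t_0$, apply its integrated form to $f_\rho=h(x)-\pi_h(x)$, with the profile formed using $a(t_0)$. We have $\|f_\rho-h(x)\|_1\le Ce^{-c\sqrt\rho}$, which controls the edges within distance $C\rho$ of $x$. Corollary \ref{cor:static}(c) controls the others. Let $\rho\to\infty$.

Let $\alpha_x$ be the signed area of the polygon obtained from the face $x$ by replacing each vertex $p$ with $[p]$. Over a fundamental domain the $\alpha_x$ sum to one, because this replacement extends to a map of the torus homotopic to the identity. Each $\E_th(x)$ increases by $n(\gamma)$ over a period. Hence $n(\gamma)=\int_0^1I(t)\,dt$, where, by periodicity,
\[
I(t)=-\beta\sum_{e'\bmod\Z^2}\dot E_{e'}\sum_x\alpha_x\Cov(h(x),1_{e'}).
\]

Write $e'=(w',b')$, and compute areas by the shoelace formula with origin $[w']$. Summation by parts turns the inner sum into
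\[
\tfrac12\sum_{e=(w,b)}\det\bigl([w]-[w'],\,[b]-[w]\bigr)\Cov(1_e,1_{e'}).
\]
The term $e=e'$ vanishes. For the others, $\Cov(1_e,1_{e'})=-\kappa(e,e')\kappa(e',e)$.

On periodic kernels define derivations by $(D_jA)(p,p')=([p']-[p])_jA(p,p')$. Let $\Tr$ be the trace per fundamental domain. Put $\Theta=\dot KK^{-1}$ and $A_j=(D_jK)K^{-1}$. We have shown that
\[
I(t)=-\tfrac12\Tr\bigl((D_1\Theta)A_2-(D_2\Theta)A_1\bigr).
\]
Since $\Tr\circ D_j=0$ and $D_1A_2-D_2A_1=[A_1,A_2]$, this equals $\frac12\Tr(\Theta[A_1,A_2])$.

Under the Fourier transform $D_j$ becomes $-i\partial_j$, and $\Tr$ becomes $(2\pi)^{-2}\int\tr$. Therefore
\[
I(t)=-\frac1{8\pi^2}\int_{\mathbb T^2}\tr\Bigl(\partial_t\hat K\hat K^{-1}\bigl[\partial_1\hat K\hat K^{-1},\,\partial_2\hat K\hat K^{-1}\bigr]\Bigr)\,d\zeta .
\]
The integrand is one third of the coefficient of $dt\wedge d\zeta_1\wedge d\zeta_2$ in $\tr(\hat K^{-1}d\hat K)^3$.
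\end{proof}

\subsection*{The square lattice}
We verify Example \ref{ex:square}. Use a $2\times2$ fundamental domain, and let $M_0$ consist of the horizontal edges with $i$ even. Put minus signs on the vertical edges of the odd columns. Then
\[
\hat K=\begin{pmatrix}z_1&z_2\\-\bar z_2&\bar z_1\end{pmatrix},\qquad z_j=e^{-\beta p_j}+e^{\beta p_j}e^{-i\zeta_j}.
\]
The determinant $|z_1|^2+|z_2|^2$ is everywhere positive unless $p_1=p_2=0$. Its winding numbers then vanish, as do those of $M_0$. So these parameters are robust.

By Theorem \ref{C}, $n(\gamma)$ is, up to sign, the degree of $(z_1,z_2)/|(z_1,z_2)|$ as a map to $S^3=SU(2)$. The point $-(1,1)/\sqrt2$ is attained exactly when $\zeta=(\pi,\pi)$ and $p_1=p_2>0$. If $(p_1,p_2)$ runs once around a circle centered at the origin, there is one such preimage, and it is regular. So $n(\gamma)=\pm1$, whatever the radius and the temperature. The statement for general loops follows from Theorem \ref{B}.

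\begin{thebibliography}{99}
\bibitem{AT} A. Aggarwal and F. Toninelli, \emph{Mixing times for Glauber dynamics of lozenge tilings of the hexagon}, arXiv:2605.26664.
\bibitem{BDF} S. Bachmann, W. De Roeck and M. Fraas, \emph{The adiabatic theorem and linear response theory for extended quantum systems}, Comm. Math. Phys. 361 (2018).
\bibitem{Bennett} C. H. Bennett, G. Grinstein, Y. He, C. Jayaprakash and D. Mukamel, \emph{Stability of temporally periodic states of classical many-body systems}, Phys. Rev. A 41 (1990).
\bibitem{BCF} W. K. Burton, N. Cabrera and F. C. Frank, \emph{The growth of crystals and the equilibrium structure of their surfaces}, Phil. Trans. Roy. Soc. A 243 (1951).
\bibitem{CCK} M. J. Catanzaro, V. Y. Chernyak and J. R. Klein, \emph{Stochastic dynamics of extended objects in driven systems II: Current quantization in the low-temperature limit}, arXiv:1609.00334.
\bibitem{CKS} V. Y. Chernyak, J. R. Klein and N. A. Sinitsyn, \emph{Algebraic topology and the quantization of fluctuating currents}, arXiv:1204.2011.
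\bibitem{CKS2} V. Y. Chernyak, J. R. Klein and N. A. Sinitsyn, \emph{Quantization and fractional quantization of currents in periodically driven stochastic systems II: Full counting statistics}, arXiv:1112.0528.
\bibitem{CT} S. Chhita and F. L. Toninelli, \emph{The domino shuffling algorithm and Anisotropic KPZ stochastic growth}, arXiv:1906.07231.
\bibitem{JS} M. Jerrum and A. Sinclair, \emph{Approximating the permanent}, SIAM J. Comput. 18 (1989).
\bibitem{KO} R. Kenyon and A. Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. 131 (2006); arXiv:math/0311062.
\bibitem{KOS} R. Kenyon, A. Okounkov and S. Sheffield, \emph{Dimers and amoebae}, Ann. of Math. 163 (2006), 1019--1056.
\bibitem{LT} B. Laslier and F. L. Toninelli, \emph{How quickly can we sample a uniform domino tiling of the $2L\times2L$ square via Glauber dynamics?}, Probab. Theory Related Fields 161 (2015).
\bibitem{Liggett} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.
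\bibitem{Martinelli} F. Martinelli, \emph{On the two-dimensional dynamical Ising model in the phase coexistence region}, J. Stat. Phys. 76 (1994).
\bibitem{RW} M. R\"ockner and F.-Y. Wang, \emph{Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups}, J. Funct. Anal. 185 (2001).
\bibitem{Sheffield} S. Sheffield, \emph{Random surfaces}, Ast\'erisque 304 (2005).
\bibitem{SN} Y. Shi and Q. Niu, \emph{Quantization and corrections of adiabatic particle transport in a periodic ratchet potential}, arXiv:cond-mat/0201116.
\bibitem{Spohn} H. Spohn, \emph{Interface motion in models with stochastic dynamics}, J. Stat. Phys. 71 (1993).
\bibitem{SLK} C. Stahl, E. Lake and V. Khemani, \emph{Brownian ratchets and pumps universally simulate many-body active dynamics}, arXiv:2607.01231.
\bibitem{TK} J. C. Y. Teo and C. L. Kane, \emph{Topological defects and gapless modes in insulators and superconductors}, Phys. Rev. B 82 (2010).
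\bibitem{Thouless} D. J. Thouless, \emph{Quantization of particle transport}, Phys. Rev. B 27 (1983).
\end{thebibliography}
\end{document}
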